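\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\HSL{\operatorname{HSL}}
\newcommand\Nil{\operatorname{Nil}}
\newcommand\Ass{\operatorname{Ass}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\cd{\operatorname{cd}}
\newcommand\grade{\operatorname{grade}}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\OO{\mathcal O}
\newcommand\Fp{\mathbb F_p}
\newcommand\PP{\mathbb P}

\begin{document}
\title[Frobenius nilpotence on local cohomology]{Frobenius nilpotence on non-Artinian local cohomology modules}
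\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hartshorne--Speiser--Lyubeznik theorem says that, on an Artinian module over a local ring of prime characteristic, a single power of a Frobenius action kills all the nilpotent elements. We show that this fails for local cohomology with arbitrary support. We give a polynomial $f$ of degree seven such that it fails for $H^2_{(u,v)}(R/fR)$ whenever $R$ is a local ring of prime characteristic and the six variables of $f$ are part of a system of parameters. It also fails over a four-dimensional $F$-rational local domain, and over some module-finite extension of every local ring of dimension at least four.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $p$ is a prime number, all rings are commutative Noetherian $\Fp$-algebras unless stated otherwise, and $q$ stands for $p^e$. A {\it Frobenius action} on an $R$-module $H$ is an additive map $F:H\to H$ with $F(r\eta)=r^pF(\eta)$. We put $\Nil(H)=\bigcup_{e}\ker F^e$. The {\it Hartshorne--Speiser--Lyubeznik number} of $H$ is
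$$\HSL(H)=\inf\{e\geq0\,:\,F^e(\Nil(H))=0\},$$
where $\inf\emptyset=\infty$. For an ideal $I$ of $R$, the Frobenius endomorphism of $R$ acts on the \v{C}ech complex of a set of generators of $I$. This gives the natural Frobenius action on the local cohomology modules $H^i_I(R)$.\\

Hartshorne and Speiser \cite{HS}, and Lyubeznik \cite{Ly} in general, proved that $\HSL(H)$ is finite when $H$ is an Artinian module over a local ring $(R,\m)$. In particular $\HSL(H^i_{\m}(R))<\infty$. This theorem is the main tool behind uniform bounds for Frobenius closure (see \cite{KS, HKSY, HQ1, HQ2, HQ3}). The following question comes out of the work of Huong and Quy on such bounds \cite{HQ1, HQ2}.\\

{\bf Question:} {\it Let $R$ be a local ring of characteristic $p$. Is $\HSL(H^i_I(R))$ finite for every ideal $I$ and every $i\geq0$?}\\

The answer is yes for $F$-pure rings, where $F$ is injective. By the work of Katzman and Sharp \cite{KS}, it is also yes when $I$ is generated by a regular sequence, and \cite{HQ2} treats Frobenius closures of ideals generated by filter regular sequences. Several other finiteness properties of $H^i_I(R)$ are known to fail. Hartshorne \cite{Ha} found an infinite dimensional socle, Cutkosky and Herzog \cite{CH} disproved tameness, and Bhatt and Ma \cite{BM} recently found non-closed supports. Brenner \cite{Br} showed that no single Frobenius test exponent serves all the ideals of a ring. That example has dimension two, where the Question has a positive answer (Corollary 4.3).\\

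We answer the Question negatively in every characteristic. Put $Q(a,b)=a^2+ab+b^2$ and
\begin{equation}\label{eq:f}
g=x^2s^2u^2+y^2t^2v^2+Q(x,y)\,Q(s,t)\,Q(u,v),\qquad f=sg.
\end{equation}
Section 2 contains the proof of the following theorem.\\

{\bf Theorem 1.} {\it Let $R$ be a local ring of characteristic $p$, and let $x,y,s,t,u,v$ be part of a system of parameters for $R$. Then}
$$\HSL\big(H^2_{(u,v)}(R/fR)\big)=\infty.$$

So the Question fails for a five-dimensional hypersurface and an ideal with two generators. Neither the number of generators nor the cohomological degree can be lowered.

In an $F$-rational local ring, Frobenius is injective on every $H^i_{\m}(R)$. In Section 3 we show that even this does not help, and we lower the dimension.\\

{\bf Theorem 2.} {\it Let $k$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\Fp$. There are an $F$-rational local domain $R$ of dimension four, essentially of finite type over $k$, and an ideal $I$ of $R$ with $\HSL(H^2_I(R))=\infty$.}\\

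{\bf Theorem 3.} {\it Every local ring of characteristic $p$ and dimension at least four has a module-finite local extension $R'$ with an ideal $I$ such that $\HSL(H^2_I(R'))=\infty$.}\\

Section 4 gives positive results. They cover all local rings of dimension at most two. In dimension three they cover everything except $H^2_I(R)$ with $\dim R/I\geq2$, a case that we leave open.\\

All our examples come from one count. On a surface, the translates of an ample line bundle by automorphisms all have the same number of sections, while their degrees on a fixed curve may tend to infinity. Then a section on the curve may need an arbitrarily high Frobenius power before it extends to the surface.

Some of the ingredients have been used before. The involutions in Section 2 are those of Wehler's surfaces \cite{We}. Line bundles near an irrational ray of the nef cone of $E\times E$ go back to Cutkosky \cite{Cu}, and abelian surfaces yield pathological local cohomology in \cite{CH, BM}. Bahmanpour \cite[Proposition 3.4]{Ba} carried Hartshorne's hypersurface into arbitrary complete domains through a Cohen normalization. We transfer our examples in the same way, with the help of the direct summand theorem. For $F$-rationality of graded rings and their Veronese subrings, compare \cite{Wa, Si}.\\

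For a line bundle $L$ on an $\Fp$-scheme $Y$, the $q$-th power map is denoted by $F^e:H^i(Y,L)\to H^i(Y,L^q)$. We write $\cd(I,M)$ for the cohomological dimension of $M$ with respect to $I$. For basic facts on local cohomology, see \cite{BS}.

\section{A hypersurface with infinite HSL number}

The goal of this section is Theorem 2.6. We first isolate the count described above, which is used again in Section 3.

Let $k$ be an algebraically closed field of characteristic $p$, and let $Y$ be a projective $k$-scheme of dimension two. Let $s$ be a section of a line bundle $M$ that defines a non-empty effective Cartier divisor $D$ of dimension one. We call a sequence $(L_n)_{n\geq0}$ of line bundles on $Y$ {\it admissible for $s$} if:
\begin{enumerate}[\upshape (a)]
\item $L_0$ is ample, and each $L_n$ is the pullback of $L_0$ by a $k$-automorphism of $Y$;
\item $\deg (L_n|_C)\to\infty$ for every integral curve $C\subseteq D$.
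\end{enumerate}

\begin{lem}
If $(L_n)$ is admissible for $s$ and $\mathcal G$ is a coherent sheaf on $D$, then $H^1(D,\mathcal G\otimes L_n)=0$ for $n\gg0$.
\end{lem}
\begin{proof}
The sheaf $\mathcal G$ has a finite filtration whose factors are non-zero ideal sheaves on integral closed subschemes. Points contribute nothing to $H^1$. A non-zero ideal sheaf on an integral curve $C$ contains a line bundle $N$ with quotient of finite length. By (b), $\deg(N\otimes L_n)>2p_a(C)-2$ for $n\gg0$, and then $H^1(C,N\otimes L_n)=0$.
\end{proof}

\begin{prop}
Let $(L_n)$ be admissible for $s$.
\begin{enumerate}[\upshape (i)]
\item For fixed $n$, we have $H^1(Y,L_n^q\otimes M^{-1})=0$ for $e\gg0$.
\item For fixed $e$ and all $n\gg0$, there is $\eta\in H^1(Y,L_n\otimes M^{-1})$ such that
$$s^{q-1}F^e(\eta)\neq0\quad\text{in}\quad H^1(Y,L_n^q\otimes M^{-1}).$$
\end{enumerate}
If $Y$, $M$, $s$ and the $L_n$ are defined over $\Fp$, then $\eta$ can be chosen over $\Fp$.
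\end{prop}
\begin{proof}
(i) This is Serre vanishing, since $L_n$ is ample.

(ii) By (a), the number $c=\dim_kH^0(Y,L_n^q)$ does not depend on $n$. Let $\Sigma\subset D$ be a reduced set of $c+1$ closed points. By Lemma 2.1, applied to the ideal of $\Sigma$, the map $H^0(D,L_n)\to H^0(\Sigma,L_n)$ is surjective for $n\gg0$. As $k$ is perfect, $F^e:H^0(\Sigma,L_n)\to H^0(\Sigma,L_n^q)$ is bijective. The last space has dimension $c+1$, so $H^0(Y,L_n^q)$ does not map onto it. Hence there is $\xi\in H^0(D,L_n)$ such that $\xi^q$ does not extend to $Y$.

Consider the commutative diagram of sheaves of abelian groups with exact rows
$$\begin{array}{ccccccccc}
0&\to&L_n\otimes M^{-1}&\xrightarrow{\ s\ }&L_n&\to&L_n|_D&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&L_n^q\otimes M^{-1}&\xrightarrow{\ s\ }&L_n^q&\to&L_n^q|_D&\to&0.
\end{array}$$
Here the left vertical map is $a\mapsto s^{q-1}a^q$ and the other two are $a\mapsto a^q$. Let $\delta$ denote the connecting maps, and put $\eta=\delta(\xi)$. Then $s^{q-1}F^e(\eta)=\delta(\xi^q)\neq0$.

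Finally, the map $\eta\mapsto s^{q-1}F^e(\eta)$ is semilinear. If the data are defined over $\Fp$, it is therefore non-zero on some member of a basis defined over $\Fp$.
\end{proof}

Let $T=\Fp[x,y,s,t,u,v]$, with the $\mathbb Z^3$-grading of $P=\PP^1_{x:y}\times\PP^1_{s:t}\times\PP^1_{u:v}$. Let $Y\subset P$ be the surface of type $(2,2,2)$ defined by the polynomial $g$ in \eqref{eq:f}. We regard $s$ as a section of $M=\OO_Y(0,1,0)$.

\begin{lem}
Over $\overline{\mathbb F}_p$, the line bundles $L_n=\OO_Y(4n^2+2n+1,\,2n+1,\,-2n)$ form a sequence that is admissible for $s$.
\end{lem}
\begin{proof}
The forms $u^2,v^2,Q(u,v)$ are a basis of the binary quadratic forms, and no two of them have a common zero on $\PP^1$. The coefficients of $g$ in this basis are $x^2s^2$, $y^2t^2$ and $Q(x,y)Q(s,t)$. At any point of $\PP^1\times\PP^1$, at most two of these vanish. Thus the projection of $Y$ that forgets the third factor is finite and flat of degree two. By symmetry, so is the projection $\pi_i:Y\to\PP^1\times\PP^1$ that forgets the $i$-th factor, for each $i$. In particular $L_0=\pi_3^*\OO(1,1)$ is ample. Also $D=V(s)$ has dimension one, so it is a Cartier divisor on the Cohen--Macaulay surface $Y$.

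An algebra that is locally free of rank two has the involution $a\mapsto\operatorname{Tr}(a)-a$, and the product of $a$ with its image is the norm of $a$. So there is an involution $\sigma_i$ of $Y$ over $\pi_i$ with $L\otimes\sigma_i^*L\cong\pi_i^*\Nm(L)$ for every line bundle $L$. Here $\Nm(L)=\det\pi_{i*}L\otimes(\det\pi_{i*}\OO_Y)^{-1}$.

Twisting and pushing forward $0\to\OO_P(-2,-2,-2)\to\OO_P\to\OO_Y\to0$ gives $\det\pi_{2*}\OO_Y=\OO(-2,-2)$ and $\pi_{2*}\OO_Y(0,1,0)=\OO^{\oplus2}$. Therefore
$$\sigma_2^*\OO_Y(a,b,c)\cong\OO_Y(a+2b,-b,c+2b),$$
and in the same way
$$\sigma_3^*\OO_Y(a,b,c)\cong\OO_Y(a+2c,b+2c,-c).$$
These formulas give $\sigma_3^*\sigma_2^*L_n\cong L_{n+1}$, which proves (a).

Let $C\subseteq D$ be an integral curve, and let $d_1,d_2,d_3$ be its degrees over the three factors. Then $d_2=0$, and $d_1>0$ because $L_0$ is ample. Hence $\deg(L_n|_C)=(4n^2+2n+1)d_1-2nd_3\to\infty$, which proves (b).
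\end{proof}

\begin{prop}
We have $\HSL(H^2_{(u,v)}(T/fT))=\infty$.
\end{prop}
\begin{proof}
Put
$$H=H^2_{(u,v)}(T)=\bigoplus_{i,j\geq1}\Fp[x,y,s,t]\,u^{-i}v^{-j}.$$
By right exactness, $H^2_{(u,v)}(T/fT)=H/fH$, and its Frobenius action is induced by that of $H$. Multiplication by $s$ is injective on $H$, so it induces an injection $H/gH\to H/fH$. For $\eta\in H/gH$ we have
\begin{equation}\label{eq:twist}
F^e(s\eta)=s\cdot\big(s^{q-1}F^e(\eta)\big).
\end{equation}

If $a,b\geq-1$, then the cohomology of $\OO_P(a,b,c)$ is computed by the covering $\{u\neq0\},\{v\neq0\}$. So $H^1(P,\OO(a,b,c))=H_{(a,b,c)}$ and $H^2(P,\OO(a,b,c))=0$. The exact sequence defining $Y$ now gives
$$(H/gH)_{(a,b,c)}\cong H^1(Y,\OO_Y(a,b,c))\qquad\text{for }a,b\geq1,$$
compatibly with $F$ and with multiplication by $s$. This applies to $L_n^q\otimes M^{-1}$ and to $(L_n\otimes M^{-1})^q$ for all $n\geq1$ and $e\geq0$.

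Fix $e$. Choose $n\geq1$ and $\eta$ over $\Fp$ as in Proposition 2.2(ii), and regard $\eta$ as an element of $H/gH$. By \eqref{eq:twist}, $F^e(s\eta)\neq0$ in $H/fH$. By \eqref{eq:twist} and Proposition 2.2(i), $s\eta\in\Nil(H/fH)$. As $e$ is arbitrary, the assertion follows.
\end{proof}

The next lemma moves graded examples into arbitrary local rings. It rests on Hochster's direct summand theorem \cite{Ho}: a regular ring of characteristic $p$ is a direct summand of each of its module-finite extension rings.

\begin{lem}
Let $A=\Fp[X_1,\dots,X_r]$ be graded with each $X_j$ of positive degree. Let $B$ be a graded $A$-algebra and $I$ a homogeneous ideal of $B$. Let $R$ be a local ring, and let $A\to R$ send $X_1,\dots,X_r$ to part of a system of parameters. Then
$$\HSL(H^i_I(B))\leq\HSL(H^i_I(B\otimes_AR)).$$
\end{lem}
\begin{proof}
Put $\n=(X_1,\dots,X_r)$. Choose a prime $\p$ of $\widehat R$ with $\dim\widehat R/\p=\dim R=d$ and a coefficient field $K$ of $\widehat R/\p$. By Cohen's theorem, $\widehat R/\p$ is module-finite over a power series subring $K[[X_1,\dots,X_d]]$ whose first $r$ variables are the given elements. This subring is a direct summand of $\widehat R/\p$, and it is faithfully flat over $A_{\n}$. So $A_{\n}\to\widehat R/\p$ is pure. It factors through $R$, and hence $A_{\n}\to R$ is pure.

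Elements of $A\setminus\n$ act injectively on every $\mathbb Z$-graded $A$-module, as one sees from the components of lowest degree. Thus $H^i_I(B)\to H^i_I(B\otimes_AA_{\n})$ is injective. Purity, applied to the cokernels of the differentials of the \v{C}ech complex, shows that $H^i_I(B\otimes_AA_{\n})\to H^i_I(B\otimes_AR)$ is injective. Both maps come from ring homomorphisms, so they commute with $F$.
\end{proof}

\begin{thm}
Let $R$ be a local ring of characteristic $p$, and let $x,y,s,t,u,v$ be part of a system of parameters for $R$. Then $\HSL(H^2_{(u,v)}(R/fR))=\infty$.
\end{thm}
\begin{proof}
Apply Lemma 2.5 with $A=T$ and $B=T/fT$, and use Proposition 2.4.
\end{proof}

\section{Rings of dimension four}

In this section we prove Theorems 3.3 and 3.5. To lose one dimension, we need an admissible sequence inside a subgroup of rank two of the Picard group. The first lemma provides one.

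\begin{lem}
Let $E$ be an elliptic curve with origin $o$, and let $\sigma$ be the automorphism $(P_1,P_2)\mapsto(P_2,P_1+P_2)$ of $E\times E$. Put $L_0=\OO(E\times o+o\times E)$ and $L_n=(\sigma^n)^*L_0$ for $n\in\mathbb Z$. Then $L_0$ is ample, and
\begin{equation}\label{eq:rec}
L_{n+1}\otimes L_{n-1}\cong L_n^3.
\end{equation}
\end{lem}
\begin{proof}
Ampleness is clear. Put $\varphi_n=\operatorname{pr}_1\circ\sigma^n$ and $\theta_n=\varphi_n^*\OO_E(o)$, and write the Picard group additively. Then $\varphi_{n+2}=\varphi_{n+1}+\varphi_n$ and $L_n=\theta_n+\theta_{n+1}$. As $\OO_E(o)$ is symmetric, the theorem of the cube \cite[\S6]{Mu} gives
$$(\alpha+\beta)^*\OO_E(o)+(\alpha-\beta)^*\OO_E(o)=2\alpha^*\OO_E(o)+2\beta^*\OO_E(o)$$
for homomorphisms $\alpha,\beta:E\times E\to E$. Taking $\alpha=\varphi_{n+1}$ and $\beta=\varphi_n$, we get $\theta_{n+2}+\theta_{n-1}=2\theta_{n+1}+2\theta_n$. Adding $\theta_n+\theta_{n+1}$ to both sides gives \eqref{eq:rec}.
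\end{proof}

We record two consequences of \eqref{eq:rec}, valid for any sequence of ample line bundles that satisfies it.

First, the degrees $d_n$ of the $L_n$ on an integral curve satisfy $(d_{n+1}-d_n)-(d_n-d_{n-1})=d_n\geq1$. So $d_n\to\infty$, and condition (b) of Section 2 holds automatically.

Second, $L_n\cong L_0^{a_n}\otimes L_1^{b_n}$, where $(a_0,b_0)=(1,0)$, $(a_1,b_1)=(0,1)$, and both sequences satisfy $c_{n+1}=3c_n-c_{n-1}$. We have $b_n\geq0$ for $n\geq0$. The recurrence is invertible, so it is purely periodic modulo any integer $r\geq1$. Hence
\begin{equation}\label{eq:cong}
a_n+b_n\equiv1\pmod r\quad\text{for infinitely many }n\geq0.
\end{equation}

Now let $X$ be a projective surface over a field, possibly reducible, and let $H_0,H_1$ be ample line bundles on $X$. Put
$$S(X)=\bigoplus_{a,b\geq0}H^0(X,H_0^a\otimes H_1^b).$$
Graded by $a+b$, this is the section ring of the ample line bundle $\OO(1)$ on the threefold $\PP(H_0\oplus H_1)$. So it is a finitely generated algebra of dimension four. Let $I(X)$ be the ideal generated by the elements of bidegree $(a,0)$ with $a\geq1$.

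\begin{lem}
There is an isomorphism, compatible with $F$,
$$H^2_{I(X)}(S(X))\cong\bigoplus_{a\in\mathbb Z,\ b\geq0}H^1(X,H_0^a\otimes H_1^b).$$
\end{lem}
\begin{proof}
Choose generators $w_1,\dots,w_m$ of $I(X)$ that are sections of positive powers of $H_0$. The open sets $X_{w_j}$ are affine and cover $X$. For any non-empty product $w$ of the $w_j$ we have
$$S(X)_w=\bigoplus_{a\in\mathbb Z,\ b\geq0}H^0(X_w,H_0^a\otimes H_1^b).$$
Now compare the two \v{C}ech complexes.
\end{proof}

\begin{thm}
Let $(R,\m)$ be a local ring of characteristic $p$ with $\dim R\geq4$. There are a module-finite local extension $R\subseteq R'$ and an ideal $I$ of $R'$ with $\HSL(H^2_I(R'))=\infty$.
\end{thm}
\begin{proof}
Let $E$ be an elliptic curve over $\Fp$, let $Y=E\times E$, and let $L_n$ be as in Lemma 3.1. Let $s$ be a non-zero section of $M=L_0$. Then $(L_n)$ is admissible for $s$ over $\overline{\mathbb F}_p$. Put
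$$X=\Spec_Y(\OO_Y\oplus M^{-1}z),\qquad z^2=sz.$$
Let $H_0,H_1$ be the pullbacks of $L_0,L_1$ to $X$, and put $B=S(X)$.

By Lemma 3.2, $H^2_{I(X)}(B)$ contains $H^1(Y,L_n\otimes M^{-1})z$ for every $n\geq0$. Since $z^q=s^{q-1}z$, we have $F^e(\eta z)=s^{q-1}F^e(\eta)z$. So Proposition 2.2 gives $\HSL(H^2_{I(X)}(B))=\infty$.

Let $A=\Fp[X_1,\dots,X_4]\subseteq B$ be a homogeneous Noether normalization. Send $X_1,\dots,X_4$ to part of a system of parameters for $R$, and put $R'=B\otimes_AR$. This ring is module-finite over $R$, and it contains $R$ because $A$ is a direct summand of $B$. As $B_0=\Fp$, the ring $R'/\m R'$ is a graded Artinian ring whose degree zero part is a field. So $R'$ is local. By Lemma 2.5, the ideal $I=I(X)R'$ has the required property.
\end{proof}

For the $F$-rational example we smooth the cover $X$ and divide by a finite group. If $(S,\n)$ is a local domain of dimension $d$, we denote by $0^*_S$ the set of $\eta\in H^d_{\n}(S)$ for which there is $c\neq0$ with $cF^e(\eta)=0$ for all $e\gg0$. We use the same notation for a graded domain and its irrelevant ideal.

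\begin{lem}
{\rm (See \cite[Theorem 3.4]{HH} and \cite{Sm})}
Let $(S,\n)$ be a local domain, essentially of finite type over a perfect field.
\begin{enumerate}[\upshape (i)]
\item If the punctured spectrum of $S$ is regular, then a power of $\n$ annihilates $0^*_S$.
\item If $S$ is Cohen--Macaulay and $0^*_S=0$, then $S$ is $F$-rational.
\end{enumerate}
\end{lem}

\begin{thm}
Let $k$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\Fp$. There are an $F$-rational local domain of dimension four, essentially of finite type over $k$, and an ideal of it whose second local cohomology module has infinite HSL number.
\end{thm}
\begin{proof}
Put $k_0=\overline{\mathbb F}_p\subset k$, and fix $\tau\in k$ transcendental over $k_0$.\\

{\it Step 1: the surface $Y$.} If $p\neq3$, let $E$ be the curve $y^2+y=x^3$ over $k_0$ and put $r=3$. If $p=3$, let $E$ be the curve $y^2=x^3-x$ and put $r=4$. In both cases $p\nmid r$, and $E$ has an automorphism of order $r$ that fixes the origin and acts on $H^1(E,\OO_E)$ by a primitive $r$-th root of unity $\zeta$.

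The group $G$ generated by this automorphism acts diagonally on $E\times E$. The action commutes with $\sigma$ and is free outside a finite set. Let $\pi:E\times E\to Y$ be the quotient. The generator of $G$ acts on $H^1(E\times E,\OO)$ by $\zeta$ and on $H^2(E\times E,\OO)$ by $\zeta^2\neq1$. Hence
\begin{equation}\label{eq:van}
H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0.
\end{equation}

From now on $L_n$ denotes the norm, along $\pi$, of the line bundle so named in Lemma 3.1. The norm is a homomorphism of Picard groups that preserves ampleness, and $\sigma$ descends to $Y$. So the $L_n$ are ample, satisfy \eqref{eq:rec}, and are pullbacks of $L_0$ by automorphisms of $Y$. Fix a very ample line bundle $M$ on $Y$ and a non-zero section $s$ of $M$. For every $N\geq1$, the sequence $(L_n^N)$ is admissible for $s$.\\

{\it Step 2: the cover $X$.} By Bertini's theorem, there is $h_0\in H^0(Y,M^r)$ whose zero divisor is smooth and avoids the finitely many branch points of $\pi$. These conditions are open in a linear system. So they also hold for the section $h=s^r+\tau h_0$ over $k$.

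We extend scalars to $k$ and put
$$X=\Spec_{E\times E}\Big(\bigoplus_{j=0}^{r-1}\pi^*M^{-j}z^j\Big),\qquad z^r=\pi^*h.$$
This is a tame cyclic cover with smooth branch divisor, and $H^0(X,\OO_X)=k$. So $X$ is a smooth connected surface. Let $H_0,H_1$ be the pullbacks of $L_0,L_1$ to $X$, and put $S=S(X)$ and $Z=\PP(H_0\oplus H_1)$.

As $Z$ is a smooth threefold, $S$ is a normal domain that is regular away from its irrelevant ideal $\n$. We have $H^0_{\n}(S)=H^1_{\n}(S)=0$, and
$$H^{i+1}_{\n}(S)=\bigoplus_{m\in\mathbb Z}H^i(Z,\OO(m))\qquad(i\geq1).$$
By Serre vanishing and duality, $H^2_{\n}(S)$ and $H^3_{\n}(S)$ have finite length. By Lemma 3.4(i), $0^*_S$ lies in a graded submodule of finite length of the Artinian module $H^4_{\n}(S)$. Fix $N\equiv1\pmod r$ larger than the absolute value of every degree that occurs in these three modules of finite length.\\

{\it Step 3: the ring $R$.} The group $\Gamma=G\times\mu_r$ has order prime to $p$. It acts on $S$ by bigraded ring automorphisms as follows. The group $G$ acts through $E\times E$, and $\omega\in\mu_r$ multiplies the $z^j$-component in bidegree $(a,b)$ by $\omega^{j-a-b}$. For the corresponding action on cohomology we have
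\begin{equation}\label{eq:inv}
H^i(X,H_0^a\otimes H_1^b)^{\Gamma}=H^i(Y,L_0^a\otimes L_1^b\otimes M^{-j})\,z^j,
\end{equation}
where $0\leq j<r$ and $j\equiv a+b\pmod r$.

Put $R=\bigoplus_{m\geq0}(S_{mN})^{\Gamma}$, and let $\m$ be its irrelevant ideal. Then $R$ is a finitely generated graded domain of dimension four. The ring $S$ is finite over $R$ and has $R$ as a direct summand. So $H^i_{\m}(R)$ is the $\Gamma$-invariant part of $H^i_{\n}(S)$ in degrees divisible by $N$.

For $i=2,3$, the choice of $N$ together with \eqref{eq:inv} and \eqref{eq:van} gives
$$H^i_{\m}(R)=H^{i-1}(Z,\OO_Z)^{\Gamma}=H^{i-1}(X,\OO_X)^{\Gamma}=0.$$
Thus $R$ is Cohen--Macaulay. Moreover $0^*_R\subseteq0^*_S$. By the choice of $N$, this forces $0^*_R$ to lie in $H^4_{\n}(S)_0=H^3(Z,\OO_Z)=H^3(X,\OO_X)=0$. By Lemma 3.4(ii), $R_{\m}$ is $F$-rational.\\

{\it Step 4: nilpotent classes.} Let $I$ be the ideal of $R$ generated by its elements of bidegree $(a,0)$ with $a\geq1$. Let $w\in S$ have such a bidegree. Then $w^N$ is a root of $\prod_{\gamma\in\Gamma}(W-\gamma w^N)$, a monic polynomial in $W$ whose other coefficients lie in $I$. So $IS$ and $I(X)$ have the same radical. Hence $H^2_I(R)$ is the $\Gamma$-invariant part of $H^2_{I(X)}(S)$ in degrees divisible by $N$.

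Let $n\geq0$ satisfy \eqref{eq:cong}. The total degree $N(a_n+b_n)$ of $L_n^N$ is divisible by $N$ and congruent to $1$ modulo $r$. By Lemma 3.2 and \eqref{eq:inv}, $H^2_I(R)$ contains $H^1(Y,L_n^N\otimes M^{-1})z$. If $q\equiv1\pmod r$, then
\begin{equation}\label{eq:frob}
F^e(\eta z)=h^{(q-1)/r}F^e(\eta)\,z\ \in\ H^1(Y,L_n^{Nq}\otimes M^{-1})\,z.
\end{equation}
By Proposition 2.2(i), all the classes $\eta z$ are nilpotent.

Now fix $e$ with $q\equiv1\pmod r$. Apply Proposition 2.2(ii) over $k_0$ to the sequence $(L_n^N)$. It gives an $n$ satisfying \eqref{eq:cong} and a class $\eta$, defined over $k_0$, with $s^{q-1}F^e(\eta)\neq0$. The class $h^{(q-1)/r}F^e(\eta)$ is a polynomial in $\tau$ whose coefficients are classes defined over $k_0$, and its constant term is $s^{q-1}F^e(\eta)$. As $\tau$ is transcendental, \eqref{eq:frob} gives $F^e(\eta z)\neq0$.

Since $e$ can be arbitrarily large, $\HSL(H^2_I(R))=\infty$. The graded module $H^2_I(R)$ embeds in $H^2_I(R_{\m})$, compatibly with $F$. So $R_{\m}$ and $IR_{\m}$ have the required properties.
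\end{proof}

\section{Some cases of finiteness}

We finish by showing that a counterexample to the Question must have either infinitely many associated primes or an infinite dimensional socle at some prime. This limits how far the preceding examples can be improved.

\begin{lem}
{\rm (See \cite[Proposition 1.11]{HS} and \cite[Proposition 4.4]{Ly})}
If $H$ is an Artinian module with a Frobenius action over a local ring, then $\HSL(H)<\infty$.
\end{lem}

\begin{prop}
Let $H$ be an $R$-module with a Frobenius action. Assume that $\Ass_RH$ is finite, and that the $R_{\p}$-module $H_{\p}$ has finite dimensional socle for each $\p\in\Ass_RH$. Then $\HSL(H)<\infty$.

In particular, $\HSL(H^i_I(R))<\infty$ whenever $\Hom_R(R/I,H^i_I(R))$ is finitely generated.
\end{prop}
\begin{proof}
For $\p\in\Ass_RH$, the module $\Gamma_{\p R_{\p}}(H_{\p})$ is Artinian and inherits a Frobenius action. Its HSL number $e_{\p}$ is finite by Lemma 4.1.

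Let $\eta\in\Nil(H)$, and put $V_e=\Supp(R\cdot F^e(\eta))$. If $a$ kills $F^e(\eta)$, then $a^p$ kills $F^{e+1}(\eta)$. So $V_{e+1}\subseteq V_e$. Let $\p$ be a minimal element of $V_e$. Then $\p\in\Ass_RH$, and the image of $F^e(\eta)$ in $H_{\p}$ is a nilpotent element of $\Gamma_{\p R_{\p}}(H_{\p})$. Therefore $\p\notin V_{e+e_{\p}}$.

Start with $e=0$. As long as $V_e\neq\emptyset$, choose such a $\p$ and replace $e$ by $e+e_{\p}$. No prime is chosen twice. Hence $F^e(\eta)=0$ for $e=\sum_{\p\in\Ass_RH}e_{\p}$, and this bound does not depend on $\eta$.

For the last assertion, note that $H^i_I(R)$ is $I$-torsion. So it has the same associated primes and the same socles as its submodule $\Hom_R(R/I,H^i_I(R))$.
\end{proof}

\begin{cor}
Let $R$ be a local ring of characteristic $p$ and dimension $d$, and let $I$ be a proper ideal. Then $\HSL(H^i_I(R))<\infty$ in each of the following cases:
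\begin{enumerate}[\upshape (i)]
\item $i\leq1$, or $i\leq\grade I$, or $i\geq d$;
\item every minimal prime $\p$ of $\widehat R$ satisfies $\cd(I,\widehat R/\p)\leq1$ or $\dim\widehat R/(I\widehat R+\p)\leq1$.
\end{enumerate}
In particular, the Question has a positive answer if $d\leq2$. If $d=3$, it has a positive answer except possibly when $i=2$ and $\dim R/I\geq2$.
\end{cor}
\begin{proof}
(i) The case $i=0$ is clear. We have
$$\Hom_R(R/I,H^1_I(R))\cong\Ext^1_R(R/I,R/\Gamma_I(R)).$$
For $i\leq\grade I$ we have $\Hom_R(R/I,H^i_I(R))\cong\Ext^i_R(R/I,R)$. So Proposition 4.2 applies in these cases. For $i\geq d$ the module $H^i_I(R)$ is Artinian, and Lemma 4.1 applies.

(ii) The module $H^i_I(R)$ embeds in $H^i_I(\widehat R)$, compatibly with $F$. Under the stated condition, $\Ext^j_{\widehat R}(\widehat R/I\widehat R,H^i_I(\widehat R))$ is finitely generated for all $i$ and $j$, by \cite[Theorem 3.7]{Ba}. Now apply Proposition 4.2.

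The last two assertions follow from (i) and (ii).
\end{proof}

\begin{thebibliography}{HKSY}
\bibitem[Ba]{Ba} K. Bahmanpour, {\it Cofiniteness over Noetherian complete local rings}, Comm. Algebra {\bf 47} (2019).
\bibitem[BM]{BM} B. Bhatt and L. Ma, {\it Local cohomology modules with nonclosed support}, arXiv:2607.28096.
\bibitem[Br]{Br} H. Brenner, {\it Bounds for test exponents}, Compos. Math. {\bf 142} (2006), 451--463.
\bibitem[BS]{BS} M. P. Brodmann and R. Y. Sharp, {\it Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.
\bibitem[Cu]{Cu} S. D. Cutkosky, {\it Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. {\bf 53} (1986), 149--156.
\bibitem[CH]{CH} S. D. Cutkosky and J. Herzog, {\it Failure of tameness for local cohomology}, J. Pure Appl. Algebra {\bf 211} (2007), 428--432.
\bibitem[Ha]{Ha} R. Hartshorne, {\it Affine duality and cofiniteness}, Invent. Math. {\bf 9} (1970), 145--164.
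\bibitem[HS]{HS} R. Hartshorne and R. Speiser, {\it Local cohomological dimension in characteristic $p$}, Ann. of Math. {\bf 105} (1977), 45--79.
\bibitem[Ho]{Ho} M. Hochster, {\it Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. {\bf 51} (1973), 25--43.
\bibitem[HH]{HH} M. Hochster and C. Huneke, {\it Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France {\bf 38} (1989), 119--133.
\bibitem[HKSY]{HKSY} C. Huneke, M. Katzman, R. Y. Sharp and Y. Yao, {\it Frobenius test exponents for parameter ideals in generalized Cohen--Macaulay local rings}, J. Algebra {\bf 305} (2006), 516--539.
\bibitem[HQ1]{HQ1} D. T. Huong and P. H. Quy, {\it Notes on the Frobenius test exponents}, arXiv:1801.04827.
\bibitem[HQ2]{HQ2} D. T. Huong and P. H. Quy, {\it Frobenius test exponent for ideals generated by filter regular sequences}, arXiv:2101.00475.
\bibitem[HQ3]{HQ3} D. T. Huong and P. H. Quy, {\it A sharp bound for the Frobenius test exponents in generalized Cohen--Macaulay local rings}, arXiv:2605.29544.
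\bibitem[KS]{KS} M. Katzman and R. Y. Sharp, {\it Uniform behaviour of the Frobenius closures of ideals generated by regular sequences}, J. Algebra {\bf 295} (2006), 231--246.
\bibitem[Ly]{Ly} G. Lyubeznik, {\it $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. {\bf 491} (1997), 65--130.
\bibitem[Mu]{Mu} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.
\bibitem[Si]{Si} A. K. Singh, {\it Veronese subrings and tight closure}, Pacific J. Math. {\bf 192} (2000), 399--413.
\bibitem[Sm]{Sm} K. E. Smith, {\it Tight closure of parameter ideals}, Invent. Math. {\bf 115} (1994), 41--60.
\bibitem[Wa]{Wa} K. Watanabe, {\it $F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra {\bf 71} (1991), 341--350.
\bibitem[We]{We} J. Wehler, {\it K3-surfaces with Picard number 2}, Arch. Math. {\bf 50} (1988), 73--82.
\end{thebibliography}

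\end{document}
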